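\documentclass[12pt]{amsart}
\usepackage{a4wide, amsmath, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\osc}{\operatorname{osc}}
\def\e{\epsilon}

\begin{document}
\title[Lipschitz bounds without H\"older estimates]
{Lipschitz bounds for nonlinear strictly elliptic equations without H\"older estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ley and Nguyen proved two gradient bounds, uniform in the discount factor, for
strictly elliptic Hamilton-Jacobi equations on the torus. Their Hamiltonians may
be irregular in space and may grow like any power of the gradient. Their proofs
reach Lipschitz continuity through successive H\"older estimates. We prove both
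theorems directly, each with one explicit test function. In the coercive case,
the subsolution inequality forces the two doubled points to be so close that it
is enough to compare the solution with a cone which is bent near its tip. The
only result we quote is the Crandall-Ishii lemma.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the gradient bounds of Ley
and Nguyen~\cite{ln17} for the viscosity solutions of
\begin{equation}\label{eq}
\e v^\e-\tr(A(x)D^2v^\e)+H(x,Dv^\e)=0,\qquad x\in\T^N=\R^N/\Z^N,
\end{equation}
where $\e>0$. Here $A=\sigma\sigma^T$ with
$\sigma\in W^{1,\infty}(\T^N;\mathcal M_N)$, and the equation is strictly
elliptic: for some $\nu>0$,
\begin{equation}\label{ell}
A(x)\geq\nu I,\qquad x\in\T^N.
\end{equation}
The estimate in question is
\begin{equation}\label{grad}
|Dv^\e|_\infty\leq K,\qquad\text{with $K$ independent of $\e$.}
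\end{equation}
Since $v^\e$ is in general of size $1/\e$, the constant cannot involve
$|v^\e|_\infty$. This uniformity is what is needed to solve the ergodic problem
and to study the large time behavior of the evolution equation,
see~\cite[Section~4]{ln17}.
\smallskip

Let us recall the main approaches to such bounds. The weak Bernstein
method~\cite{barles91a,clp10,at15} allows fast growth in the gradient, but it
needs Lipschitz data and some structure on $H$. The Ishii-Lions
method~\cite{il90,barles91b,pp13} needs little regularity, but it restricts the
growth. Finally, if $H$ is coercive of order $k>2$, then subsolutions are
H\"older continuous with exponent $\frac{k-2}{k-1}$, by Capuzzo Dolcetta, Leoni
and Porretta~\cite{clp10}; see also Barles~\cite{barles10}. Ley and Nguyen
combined the Ishii-Lions method with an oscillation bound and with this H\"older
estimate, and obtained the two theorems below.

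In the statements, $|x-y|$ is the distance in $\T^N$ and $|\sigma_x|_\infty$ is
the Lipschitz constant of $\sigma$ for the operator norm. As in~\cite{ln17}, $H$
need not be continuous. It is understood, as in the proofs given there, that
$H(\cdot,0)$ is bounded and that the viscosity inequalities hold on the closed
semijets $\overline J^{2,\pm}$. Both points are automatic when $H$ is continuous.

\begin{thm}[{\cite[Theorem 1.1]{ln17}}]\label{thm1}
Let \eqref{ell} hold. Suppose that there are $L>1$ and $\alpha,C>0$ such that,
for all $x,y\in\T^N$,
\begin{equation}\label{superlin}
H(x,p)\geq|p|\Big[H\Big(y,\frac p{|p|}\Big)+|H(\cdot,0)|_\infty
+N|x-y||\sigma_x|_\infty^2\Big]\qquad\text{when $|p|=L$,}
\end{equation}
and
\begin{equation}\label{cont1}
|H(x,p)-H(y,p)|\leq C|x-y|^\alpha|p|^{\alpha+2}+C(1+|p|^2)
\qquad\text{for all $p\in\R^N$.}
\end{equation}
Then \eqref{grad} holds, with one constant $K$, for every $\e>0$ and every
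continuous solution $v^\e$ of~\eqref{eq}.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{ln17}}]\label{thm2}
Let \eqref{ell} hold. Suppose that there are $k>2$, $C>0$, $\alpha\in[0,1]$,
$\beta<k-1$ and a modulus of continuity $\omega$ such that, for all
$x,y\in\T^N$ and $p\in\R^N$,
\begin{equation}\label{coerc}
H(x,p)\geq\frac1C|p|^k-C
\end{equation}
and
\begin{equation}\label{cont2}
|H(x,p)-H(y,p)|\leq\omega\big((1+|p|^\beta)|x-y|\big)\,
|x-y|^\alpha|p|^{(k-1)\alpha+k}+o(|p|^k),
\end{equation}
where the last term is uniform in the space variables as $|p|\to+\infty$.
Then \eqref{grad} holds, with one constant $K$, for every $\e>0$ and every
continuous solution $v^\e$ of~\eqref{eq}.
\end{thm}

In~\cite{ln17}, Theorem~\ref{thm1} goes through an oscillation bound, a H\"older
bound with a small exponent, and then the Lipschitz bound. Theorem~\ref{thm2}
starts from~\cite{clp10}, raises the H\"older exponent close to $1$ by a first
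Ishii-Lions argument, and concludes by a second one. The passage through a
H\"older estimate is also the strategy of the recent work~\cite{cllt26} on
nonlocal equations.
\smallskip

We now explain why these H\"older estimates can be dispensed with. Let $\Psi$ be
increasing and concave. Suppose that $v^\e(x)-v^\e(y)-\Psi(|x-y|)$ has a positive
maximum at $(x,y)$, set $s=|x-y|$, and let $p$ be the gradient of the test
function there, so that $|p|=\Psi'(s)$. The H\"older estimates serve to bound $s$
in terms of $|p|$, and thus to tame the right-hand sides of \eqref{cont1} and
\eqref{cont2}. But suitable bounds are available at once.

For Theorem~\ref{thm1} we take a logarithm for $\Psi$. Then $s|p|\leq1$ by
construction, so the right-hand side of~\eqref{cont1} is merely quadratic, and
$-\Psi''$ is a large multiple of $|p|^2$.

For Theorem~\ref{thm2} we use the subsolution inequality at $x$ alone. Together
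with coercivity, it gives $s\lesssim|p|^{1-k}$, whatever $\Psi$ is. At this
distance the right-hand side of~\eqref{cont2} is $o(|p|^k)$. So we let the slope
of $\Psi$ decrease from $2P$ to $P$ over a length of order $P^{1-k}$. The maximum
has to lie in this region, where $-\Psi''$ is of order $P^k$, and ellipticity
wins for large $P$. Not even an oscillation bound is needed.
\smallskip

Let us indicate where the ingredients come from. The concave doubling of variables
is due to Ishii and Lions~\cite{il90}. Our trace estimate is a variant of the
coupling by reflection of Lindvall and Rogers~\cite{lr86}, whose link with
viscosity solutions is developed by Porretta and Priola~\cite{pp13}. The
oscillation bound, and the weighted doubling which proves it, are due to Ley and
Nguyen~\cite{ln16,ln17}; we include the proof. Logarithmic barriers are classical
for quadratic gradient terms, see~\cite[Chapter~14]{gt} and, for a recent interior
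estimate, \cite[Section~2.2]{bgi26}. The inequality $s\lesssim|p|^{1-k}$ is the
computation behind~\cite{clp10,barles10}. It is written at a doubled maximum point
by Birindelli, Galise and Ishii~\cite[Section~2.3]{bgi26}, in a weak Bernstein
argument for Lipschitz data which follows~\cite{at15}. Its use to trap the maximum
in the concave tip of an Ishii-Lions test function is, to our knowledge, new.
\smallskip

Section~\ref{sec:grad} contains the statement of a preliminary lemma, the proofs
of the two theorems, and some extensions. The lemma is proved in the Appendix.

\section{Gradient bound for the stationary equation}\label{sec:grad}

From now on \eqref{ell} is in force and $v$ is a continuous solution
of~\eqref{eq}. We set
\[
w=v-\min v,\qquad M=|H(\cdot,0)|_\infty,\qquad\Lambda=\max_{\T^N}\tr A .
\]

\subsection{Preliminary lemma}

The following lemma gathers everything we use about the equation.

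\begin{lem}\label{key}
Let $\mu\geq1$, and let $\Psi\in C^2([0,+\infty))$ satisfy $\Psi(0)=0$,
$\Psi'>0$ and $\Psi''\leq0$. If the estimate
\begin{equation}\label{goal}
w(x)-\mu w(y)\leq\Psi(|x-y|)\qquad\text{for all $x,y\in\T^N$}
\end{equation}
fails, then there are $x,y\in\T^N$ and $p\in\R^N$, with $s:=|x-y|>0$ and
$|p|=\Psi'(s)$, such that
\begin{gather}
\Psi(s)<\osc v,\label{a}\\
H(x,p)\leq M+\Lambda\frac{|p|}s,\label{b}\\
-\nu\Psi''(s)+H(x,p)-\mu H\Big(y,\frac p\mu\Big)
<(\mu-1)M+N|\sigma_x|_\infty^2\,s|p|.\label{c}
\end{gather}
\end{lem}

When $\mu=1$, estimate \eqref{goal} implies $|Dv|_\infty\leq\Psi'(0)$, because
$\Psi$ is concave.

\subsection{Oscillation bound}

\begin{lem}[\cite{ln16,ln17}]\label{osc}
If \eqref{superlin} holds, then $\osc v\leq\sqrt NL$.
\end{lem}

\begin{proof}
Take $\mu=L$ and $\Psi(s)=Ls$ in Lemma~\ref{key}. If \eqref{goal} failed, we would
have $|p|=L$, and \eqref{c} would contradict~\eqref{superlin}. So \eqref{goal}
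holds, and we apply it with $y$ a minimum point of $v$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}\label{sec:thm1}

Set
\[
a=\min\Big\{1,\frac\nu{3C}\Big\},\qquad
K=e^{\sqrt NL/a}\Big(1+\frac{N|\sigma_x|_\infty^2}C\Big)^{1/2},\qquad
\Psi(s)=a\log\Big(1+\frac{Ks}a\Big).
\]
Then
\[
\Psi'=Ke^{-\Psi/a},\qquad-\Psi''=\frac{(\Psi')^2}a,\qquad s\Psi'(s)\leq a\leq1 .
\]
Suppose that \eqref{goal} fails with $\mu=1$, and let $x,y,p,s$ be given by
Lemma~\ref{key}. Since $s|p|\leq1$, inequalities \eqref{c} and \eqref{cont1} give
\[
3C|p|^2\leq-\nu\Psi''(s)<2C|p|^2+C+N|\sigma_x|_\infty^2,
\]
that is, $|p|^2<1+N|\sigma_x|_\infty^2/C$. On the other hand, \eqref{a} and
Lemma~\ref{osc} give $|p|=Ke^{-\Psi(s)/a}>Ke^{-\sqrt NL/a}$. These two bounds are
incompatible with the definition of $K$. Hence \eqref{goal} holds and
$|Dv|_\infty\leq\Psi'(0)=K$.\hfill$\Box$

\subsection{Proof of Theorem~\ref{thm2}}\label{sec:thm2}

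Let $P>0$ satisfy $P^k\geq2C(C+M)$. Set $R=2C\Lambda$, $r=RP^{1-k}$ and
\begin{equation}\label{cone}
\Psi(s)=P\big[s+r(1-e^{-s/r})\big].
\end{equation}
Then
\[
P\leq\Psi'\leq2P,\qquad-\Psi''(s)=\frac Pr\,e^{-s/r}.
\]
Suppose that \eqref{goal} fails with $\mu=1$, and let $x,y,p,s$ be given by
Lemma~\ref{key}. Since $|p|\geq P$, inequalities \eqref{coerc} and \eqref{b} give
$|p|^k/(2C)\leq H(x,p)-M\leq\Lambda|p|/s$. Therefore
\begin{equation}\label{close}
s|p|^{k-1}\leq R,\qquad\text{and in particular}\qquad s\leq r .
\end{equation}
It follows that $-\Psi''(s)\geq P/(3r)=P^k/(3R)$. We insert this in \eqref{c}, and
we use \eqref{cont2}, \eqref{close} and $s\leq\sqrt N$, to get
\begin{equation}\label{final}
\frac\nu{3R}P^k<\omega\big((1+|p|^\beta)s\big)R^\alpha|p|^k+o(|p|^k)
+N^{3/2}|\sigma_x|_\infty^2|p| .
\end{equation}
By \eqref{close} again, the argument of $\omega$ is at most
$R(P^{1-k}+P^{\beta+1-k})$, which tends to $0$ as $P\to+\infty$. Since
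$P\leq|p|\leq2P$, the right-hand side of \eqref{final} is thus $o(P^k)$, at a rate
which depends neither on $\e$ nor on $v$. So \eqref{final} is impossible once $P$
is fixed large enough in terms of the data. For this $P$, \eqref{goal} holds and
$|Dv|_\infty\leq\Psi'(0)=2P$.\hfill$\Box$

\subsection{Extensions}

As in~\cite[Section~2.5]{ln17}, one may allow
$\sigma\in C^{0,1/2}(\T^N;\mathcal M_N)$, with seminorm $[\sigma]$, provided
$N|x-y||\sigma_x|_\infty^2$ is replaced by $N[\sigma]^2$ in~\eqref{superlin}.
By~\eqref{trace} below, the last term of \eqref{c} becomes $N[\sigma]^2|p|$.
Lemma~\ref{osc} is unchanged. In Section~\ref{sec:thm1} we obtain
$C|p|^2<C+N[\sigma]^2|p|$, which still bounds $|p|$, and we adjust $K$
accordingly. In \eqref{final} the last term is still $O(P)$.

The proof of Theorem~\ref{thm2} works for all $k>1$ and $\alpha\geq0$. Moreover,
apart from the constant $M$, it only involves the values of $H$ on one annulus.
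For Lipschitz $\sigma$, it gives the following criterion.

\begin{prop}
Suppose that there are $P,r>0$ such that, whenever $P\leq|p|\leq2P$ and
$|x-y|\leq r$,
\[
H(x,p)\geq M+\Lambda\frac{|p|}r\qquad\text{and}\qquad
|H(x,p)-H(y,p)|+N|\sigma_x|_\infty^2\,r|p|\leq\frac{\nu P}{3r}.
\]
Then $|Dv|_\infty\leq2P$.
\end{prop}

\begin{proof}
Take $\mu=1$ and $\Psi$ as in~\eqref{cone}. If \eqref{goal} fails, then \eqref{b}
and the first assumption give $s\leq r$. Hence $-\Psi''(s)\geq P/(3r)$, and
\eqref{c} contradicts the second assumption.
\end{proof}

\section{Appendix}

We use the Crandall-Ishii lemma~\cite[Theorem~3.2]{cil92} in the following form.
Let $u_1,u_2$ be continuous on $\R^N$, and let $\phi$ be $C^2$ near a local maximum
point $(x,y)$ of $(x',y')\mapsto u_1(x')-u_2(y')-\phi(x',y')$. Then, for every
$\varrho>0$, there are symmetric matrices $X,Y$ such that
\[
(D_x\phi,X)\in\overline J^{2,+}u_1(x),\quad
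(-D_y\phi,Y)\in\overline J^{2,-}u_2(y),\quad
\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\leq D^2\phi+\varrho(D^2\phi)^2,
\]
where the derivatives of $\phi$ are taken at $(x,y)$.

\begin{proof}[Proof of Lemma~\ref{key}]
Testing \eqref{eq} with constants at a maximum point and at a minimum point of $v$
gives $|\e v|\leq M$.
\smallskip

\noindent{\it Step 1. Proof of \eqref{a} and \eqref{b}.}
Let $(x,y)$ be a point where $w(x)-\mu w(y)-\Psi(|x-y|)$ attains its maximum, which
is positive by assumption. Since $w\geq0$ and $\mu\geq1$, we have $s=|x-y|>0$ and
$\Psi(s)<w(x)\leq\osc v$. This is~\eqref{a}.

Lift $x,y$ to points of $\R^N$ at Euclidean distance $s$. As $\Psi$ is increasing,
the lifted pair is a maximum point on $\R^N\times\R^N$ of the same expression,
written with the Euclidean distance. Set $q=(x-y)/s$. The gradient and the Hessian
of $\Psi(|\cdot|)$ at $x-y$ are
\[
p=\Psi'(s)q,\qquad Z=\Psi''(s)\,q\otimes q+\frac{|p|}s(I-q\otimes q).
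\]
Freezing $y$, we see that $(p,Z)\in J^{2,+}v(x)$. Since $Z\leq\frac{|p|}sI$, the
subsolution inequality gives
$H(x,p)\leq-\e v(x)+\tr(A(x)Z)\leq M+\Lambda|p|/s$. This is~\eqref{b}.
\smallskip

\noindent{\it Step 2. The two viscosity inequalities.}
The Crandall-Ishii lemma, applied to $v$ and $\mu v$, provides
$(p,X)\in\overline J^{2,+}v(x)$ and $(p/\mu,Y/\mu)\in\overline J^{2,-}v(y)$ such
that, for all $\xi,\eta\in\R^N$,
\begin{equation}\label{mat}
\langle X\xi,\xi\rangle-\langle Y\eta,\eta\rangle
\leq\langle Z(\xi-\eta),\xi-\eta\rangle+2\varrho|Z(\xi-\eta)|^2 .
\end{equation}
Subtracting $\mu$ times the supersolution inequality from the subsolution
inequality, we get
\begin{equation}\label{sub}
H(x,p)-\mu H\Big(y,\frac p\mu\Big)
\leq\e\big(\mu v(y)-v(x)\big)+\tr\big(A(x)X-A(y)Y\big).
\end{equation}
Since $\mu w(y)<w(x)$, the first term on the right satisfies
\begin{equation}\label{zero}
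\e\big(\mu v(y)-v(x)\big)<(\mu-1)\,\e\min v\leq(\mu-1)M .
\end{equation}

\noindent{\it Step 3. The trace estimate.}
By \eqref{ell}, the singular values of $\sigma(y)$ are at least $\sqrt\nu$. So there
is an orthonormal basis $(e_i)$ such that $\sigma(y)e_1=\lambda q$ with
$\lambda\geq\sqrt\nu$. Set
\[
\xi_i=\sigma(x)e_i\quad(i\geq1),\qquad
\eta_i=\sigma(y)e_i\quad(i\geq2),\qquad\eta_1=\pm\lambda q,
\]
where the sign is chosen so that $|\langle\xi_1-\eta_1,q\rangle|\geq\lambda$.
Whatever this sign is, we have $\sum\xi_i\otimes\xi_i=A(x)$ and
$\sum\eta_i\otimes\eta_i=A(y)$, and the vectors $\xi_i-\eta_i$ and
$(\sigma(x)-\sigma(y))e_i$ have the same component orthogonal to $q$. Summing
\eqref{mat} over the pairs $(\xi_i,\eta_i)$ and using $\Psi''\leq0$, we obtain
\begin{equation}\label{trace}
\tr\big(A(x)X-A(y)Y\big)\leq\nu\Psi''(s)
+\frac{|p|}s\sum_{i=1}^N\big|(\sigma(x)-\sigma(y))e_i\big|^2+O(\varrho).
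\end{equation}
The sum is at most $N|\sigma_x|_\infty^2s^2$. We insert \eqref{trace} in
\eqref{sub}, let $\varrho\to0$, and then apply \eqref{zero}. This gives~\eqref{c}.
\end{proof}

\end{document}
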